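# A short proof of Külshammer's theorem on Auslander–Reiten components of Frobenius–Lusztig kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g\ne\mathfrak{sl}_2$ be a simple Lie algebra. Külshammer showed that the non-periodic stable Auslander–Reiten components of its Frobenius–Lusztig kernels have shape $\mathbb Z[\mathbb A_\infty]$, $\mathbb Z[\mathbb D_\infty]$ or $\mathbb Z[\mathbb A_\infty^\infty]$. For the small quantum group, he showed that a component containing a module for the Lusztig form has shape $\mathbb Z[\mathbb A_\infty]$. We give an elementary proof using weights instead of support varieties. It also establishes the second statement for all higher kernels.

## 1. Introduction

We use the conventions under which the kernels are defined in [D1, §2.2]. The field $k$ is algebraically closed of characteristic $p\neq2$, and $\zeta\in k$ is a primitive $\ell$-th root of unity, with $\ell\ge3$ odd. In type $G_2$ we require $p\ne3$ and $3\nmid\ell$.

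Let $U=U_\zeta(\mathfrak g)$ be the Lusztig form for a complex simple Lie algebra $\mathfrak g$, with $K_i^\ell=1$. Fix $r\geq 0$, with $r=0$ if $p=0$. The Frobenius–Lusztig kernel $A=U_\zeta(G_r)$ is the subalgebra generated by
$$E_i,\quad F_i,\quad K_i,\quad E_i^{(p^j\ell)},\quad F_i^{(p^j\ell)}\qquad(0\le j<r).$$
For $r=0$ it is the small quantum group. All modules are finite-dimensional, and *component* means connected component of the stable Auslander–Reiten quiver.

**Theorem.** *Let $\mathfrak g\ne\mathfrak{sl}_2$.*

1. *Every non-periodic component of $A$ is isomorphic to $\mathbb Z[\mathbb A_\infty]$, $\mathbb Z[\mathbb D_\infty]$ or $\mathbb Z[\mathbb A_\infty^\infty]$.*
2. *Every component of $A$ that contains the restriction of a $U$-module is isomorphic to $\mathbb Z[\mathbb A_\infty]$.*

**Previous work.** Part (1), and part (2) for $r=0$, form the main theorem of Külshammer [K]. His is the only proof we know of. It has four stages.

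- The theorem of Kerner and Zacharia [KZ] leaves only Euclidean and infinite Dynkin shapes.
- The small quantum group is shown to be a Frobenius extension of its root subalgebras. Drupieski's projectivity criterion [D2] and an argument of Erdmann [E] then show that the unwanted components have complexity two.
- Complexity two is excluded using support varieties in the nilpotent cone and the geometry of adjoint orbits. This step, [K, Theorem 6.5], assumes that the characteristic is good and that $\ell$ is at least the Coxeter number.
- Part (1) for higher kernels is reduced to the case $r=0$.

Analogous results for classical Frobenius kernels also use support varieties; see [FR].

**What is new.** Our proof needs no support varieties, cohomology rings, Frobenius extensions or root-subalgebra criterion, and it treats all $r$ at once. It uses no result of [K] or [KZ]. Part (2) for $r\ge1$ appears to be new: it is remarked in [K, §6] that the method there does not seem to extend to higher $r$. We also need neither good characteristic nor the Coxeter bound on $\ell$.

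The idea is to test a component against a baby Verma module $Z$. The weights of $\Omega^nZ$ run off to infinity, so $\dim\operatorname{Ext}^1(Z,-)$, computed for graded modules, has finite support on each $\tau$-orbit. In a Euclidean component this contradicts convexity. For $\mathbb D_\infty$ and $\mathbb A_\infty^\infty$, Weyl group symmetry forces the function to be a nonzero constant on some $\tau$-orbit.

## 2. Standard facts

### Quantum groups

Let $\Lambda$ be the weight lattice and $W$ the Weyl group, with simple reflections $s_i$.

**(Q1)** The algebra $A$ is a finite-dimensional $\Lambda$-graded Hopf algebra. Multiplication gives
$$A^-\otimes A^0\otimes A^+\cong A\cong A^+\otimes A^0\otimes A^-.$$
Here $A^0$ is commutative, semisimple and of degree $0$. The local algebras $A^\pm$ have PBW bases of divided powers with exponents less than $p^r\ell$ (less than $\ell$ if $r=0$). The subalgebras $B^\pm=A^0A^\pm$ are Hopf subalgebras. In particular, $A$ and $B^\pm$ are self-injective. See [D1, §2] and [D2, §2.1].

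**(Q2)** Lusztig's automorphisms $T_i$ restrict to $A$, and $T_i(A_\mu)=A_{s_i\mu}$. Every $U$-module $M$ is the direct sum of its weight spaces [D1, §3.2]. It carries linear bijections $T_i$ with $T_i(am)=T_i(a)T_i(m)$ and $T_i(M_\mu)=M_{s_i\mu}$ [L, §§37.1, 41.2].

**(Q3)** Every simple $A$-module is the restriction of a $U$-module [D1, §3.4].

**(Q4)** For every $A$-module $X$, the dimension of $\Omega^nX$ is bounded by a polynomial in $|n|$; compare [D1, Theorem 6.3.1].

**(Q5)** The algebra $A$ has a symmetrizing form of degree $0$. Hence $\tau\cong\Omega^2$, for graded as well as ungraded modules.

The appendix recalls why (Q4), (Q5) and $T_i(A)=A$ hold for all our parameters.

### Auslander–Reiten theory

*Graded* means $\Lambda$-graded, with morphisms of degree $0$. We call the degrees occurring in a graded module its *weights*.

**(A1)** The graded category has almost split sequences. Forgetting the grading preserves indecomposability, projectivity, non-projectivity and almost split sequences. It therefore maps each graded component onto an ungraded one. The grading of an indecomposable module is unique up to isomorphism and shift. See [GG] and [G, §3]. In both categories we have the Auslander–Reiten formula
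$$\operatorname{Ext}^1(V,X)^*\cong\underline{\operatorname{Hom}}(X,\tau V)\cong\operatorname{Ext}^1(X,\Omega^3V).$$

Call $X$ *periodic* if $\tau^nX\cong X$ as ungraded modules for some $n>0$. If one module in a component is periodic, then all are [HPR].

**(A2)** (Riedtmann; see [B, §4.15].) A graded or ungraded component $\Gamma$ has the form $\mathbb Z[\Delta]/\Pi$. The *tree class* $\Delta$ is a locally finite tree with edge multiplicities $m_{xy}=m_{yx}$. The group $\Pi$ acts freely, and $\mathbb Z[\Delta]\to\Gamma$ is a covering.

For any $M\in\Gamma$, one may take $\Delta$ to be the tree of sectional paths starting at $M$. (A path $X_0\to X_1\to\cdots$ is *sectional* if $X_i\not\cong\tau X_{i+2}$ for all $i$.) Every vertex of $\Gamma$ is then in the $\tau$-orbit of the endpoint of such a path.

**(A3)** (Smith [S]; see also [B, §4.5].) Let $\rho$ be the largest eigenvalue of the matrix $(m_{xy})$ of a finite tree. Then $\rho<2$ exactly for Dynkin trees. Likewise $\rho=2$ exactly for Euclidean trees, including the double edge. An infinite tree whose finite subtrees all have $\rho\le2$ is *infinite Dynkin*, that is, $\mathbb A_\infty$, $\mathbb D_\infty$ or $\mathbb A_\infty^\infty$.

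**(A4)** Dimensions are unbounded on any component of the full Auslander–Reiten quiver that contains no projective module (Auslander; [ARS, VI.1.4]). They are also unbounded on any infinite sectional path. Indeed, composites along such a path are nonzero [ARS, VII.2.4], so the Harada–Sai lemma [ARS, VI.1.3] applies.

## 3. One inequality

Let $\Gamma=\mathbb Z[\Delta]/\Pi$ be a graded or ungraded component. Colour the vertices of $\Delta$ alternately even and odd. The vertices of $\mathbb Z[\Delta]$ can be written as pairs $(x,n)$, where $n\in\mathbb Z$ has the parity of $x$. The arrows are $(x,n)\to(y,n+1)$ for adjacent $x,y$, and $\tau(x,n)=(x,n-2)$. The almost split sequences are
$$0\to X_{x,n-1}\to P\oplus\bigoplus_yX_{y,n}^{\,m_{xy}}\to X_{x,n+1}\to0.$$
Here $P$ is projective, and $P=0$ unless $X_{x,n-1}\cong\Omega L$ for a simple module $L$ [ARS, V.5.5].

Call a function $f\ge 0$ on $\Gamma$ *subadditive* if
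$$f(X_{x,n-1})+f(X_{x,n+1})\ge\sum_ym_{xy}f(X_{y,n}).\tag{1}$$
Examples are $\dim$ and $\dim\operatorname{Ext}^1(Z,-)$ for any $Z$.

Let $\Delta'$ be a finite subtree of $\Delta$, with largest eigenvalue $\rho$ and positive Perron–Frobenius eigenvector $(v_x)$. Put
$$\sigma_n=\sum_x v_xf(X_{x,n}),$$
where $x$ runs over the vertices of $\Delta'$ with the parity of $n$. Multiplying (1) by $v_x$ and summing gives
$$\sigma_{n-1}+\sigma_{n+1}\ge\rho\,\sigma_n.\tag{2}$$
Equality holds if $\Delta'=\Delta$, $f=\dim$, and $P=0$ in the sequences involved.

The next proposition is known for ungraded modules [KZ], and growth arguments of this kind go back to Webb [W] and Zhang [Z]. It follows quickly from (2).

**Proposition 1.** *Let $\Gamma=\mathbb Z[\Delta]/\Pi$ be a non-periodic component.*

*(a) The tree $\Delta$ is Euclidean or infinite Dynkin.*

*(b) If $\Delta$ is $\mathbb A_\infty$ or $\mathbb D_\infty$, then $\Pi=1$.*

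*(c) If $\Gamma$ is ungraded and contains no $\Omega L$ with $L$ simple, then $\Delta$ is infinite Dynkin and $\Pi=1$.*

*Proof.* Take $f=\dim$.

(a) Suppose that a finite subtree has $\rho>2$. Reversing the sequence $(\sigma_n)$ if necessary, assume $\sigma_1\ge\sigma_0>0$. Then (2) gives $\sigma_{n+1}\ge(\rho-1)\sigma_n$ for all $n\ge1$, by induction. This contradicts (Q4).

By (A3), it remains to exclude a finite $\Delta$ with $\rho<2$. Take $\Delta'=\Delta$. There are finitely many ungraded simple modules and $\Gamma$ is non-periodic, so equality holds in (2) for large $n$. In that range $\sigma_n$ is nonnegative and concave, hence nondecreasing. It is not identically zero there, so its second differences $(\rho-2)\sigma_n$ are eventually bounded above by a negative constant. This is impossible for a nonnegative sequence.

(b) An element $\pi\in\Pi$ has the form $(x,n)\mapsto(\theta x,n+t)$ with $\theta\in\operatorname{Aut}\Delta$. Suppose $\theta^2=1$. Then $\pi^2=\tau^{-t}$, so $t=0$ by non-periodicity. Thus $\theta$ preserves colours, and it fixes the middle vertex of the path from any $x$ to $\theta x$. As $\Pi$ acts freely, $\pi=1$. For $\mathbb A_\infty$ and $\mathbb D_\infty$, every automorphism satisfies $\theta^2=1$.

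(c) Now $P=0$ in every sequence, so $\Gamma$ is a component of the full Auslander–Reiten quiver. If $\Delta$ is Euclidean, take $\Delta'=\Delta$. Then $\sigma_n$ is a positive affine function on $\mathbb Z$, hence constant. This contradicts (A4).

So $\Delta$ is infinite Dynkin. Suppose $1\ne\pi\in\Pi$. By the proof of (b), $\Delta=\mathbb A_\infty^\infty$ and $\theta$ is a translation. Identify $\mathbb Z[\Delta]$ with $\mathbb Z^2$, so that each arrow increases one coordinate by $1$. Then $\pi$ is translation by some $(a,b)\neq(0,0)$, say with $a\ne0$.

Additivity of dimension shows that the module at $(i,j)$ has dimension $\alpha(i)+\beta(j)$, for suitable functions $\alpha,\beta$. Invariance under $\pi$ makes $\alpha(i+a)-\alpha(i)$ constant. This constant is zero because $\alpha$ is bounded below. So dimensions are bounded on the sectional path $(i,0)_{i\ge0}$, contradicting (A4). ∎

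## 4. Two lemmas on weights

From now on, $\operatorname{Hom}$, $\operatorname{Ext}$ and $\Omega$ are taken in the graded category unless we say otherwise.

**Lemma 2.** *Let $M$ be a non-projective graded module. There are a graded module $Z$ with $\operatorname{Ext}^1(Z,M)\ne0$, a linear form $\phi$ on $\Lambda\otimes\mathbb R$, and a constant $c$ such that, for all $n\ge1$,*
$$\phi\ge n-c\ \text{ on the weights of }\Omega^nZ,\qquad \phi\le c-n\ \text{ on the weights of }\Omega^{-n}Z.$$

*Proof.* We first show that $M$ is non-projective over $B^+$ or over $B^-$. This reduction is classical; compare [CPS, D2]. Suppose that $M$ is projective over both. Then it is free over $A^-$.

Choose a homogeneous $A^0$-eigenvector $v\in M$ of maximal height. Then $kv$ is a $B^+$-submodule. Moreover $v\notin(\operatorname{rad}A^-)M$, so $v$ belongs to an $A^-$-basis of $M$. Hence
$$Av=A^-v\cong A\otimes_{B^+}kv,$$
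and $M/Av$ is again graded and $A^-$-free. By induction, $M$ is filtered by modules $A\otimes_{B^+}S$.

The tensor identity gives
$$(A\otimes_{B^+}S)\otimes M^*\otimes M\cong A\otimes_{B^+}(S\otimes M^*\otimes M).$$
This module is projective because $M$ is projective over $B^+$. So $M\otimes M^*\otimes M$ is projective, and so is its direct summand $M$. This is a contradiction.

Choose $B=B^\pm$ over which $M$ is not projective, and let $\phi=\pm\text{height}$, with the same sign. Since $M$ is not injective over $B$, some simple graded $B$-module $S$ has $\operatorname{Ext}^1_B(S,M)\ne0$. Put $Z=A\otimes_BS$. Then $\operatorname{Ext}^1(Z,M)\cong\operatorname{Ext}^1_B(S,M)\ne0$.

The radical of $B$ is the sum of its homogeneous parts with $\phi\ge1$. Therefore $\Omega_B$ raises the minimum of $\phi$ on the weights of a module by at least $1$. Dually, $\Omega_B^{-1}$ lowers the maximum by at least $1$.

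Induction is exact and preserves projectives, which are also the injectives. So $\Omega^{\pm n}Z$ is a direct summand of $A\otimes_B\Omega_B^{\pm n}S$. The bounds follow because $A$ has only finitely many weights. ∎

For a graded module $X$, let
$$\operatorname{wt}(X)=\sum_\mu(\dim X_\mu)\,\mu\in\Lambda$$
be the sum of its weights. It is additive on short exact sequences.

The next lemma uses the factorization property of irreducible maps, as Erdmann does in [E, Proposition 1.5]. Here weights replace her bounds on dimensions.

**Lemma 3.** *Let $X,Y$ be indecomposable graded modules joined by an irreducible map in either direction. Suppose that $\operatorname{wt}(X)=\operatorname{wt}(Y)$ and $\dim X<\dim Y$. If a linear form $\phi$ is positive on all weights of $V$ and of $\Omega^3V$, then*
$$\dim\operatorname{Ext}^1(V,X)\le\dim\operatorname{Ext}^1(V,Y).$$

*Proof.* An irreducible map $g:X\to Y$ is injective. Its cokernel $C$ is nonzero and has $\operatorname{wt}(C)=0$. So $C$ has a weight with $\phi\le0$, and $C$ is not a quotient of $V$.

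Let $0\to X\xrightarrow{u}N\to V\to0$ represent an element of the kernel of
$$g_*:\operatorname{Ext}^1(V,X)\to\operatorname{Ext}^1(V,Y).$$
Then $g=hu$ for some $h:N\to Y$. The map $h$ is not surjective, since otherwise it would induce a surjection $V\to C$. As $g$ is irreducible, $u$ splits. Thus $g_*$ is injective.

An irreducible map $g:Y\to X$ is surjective. Its kernel is nonzero with weight sum $0$, so it does not embed in $\Omega^3V$. The dual argument shows that
$$g^*:\operatorname{Ext}^1(X,\Omega^3V)\to\operatorname{Ext}^1(Y,\Omega^3V)$$
is injective. Now apply the Auslander–Reiten formula. ∎

## 5. Proof of the theorem

### Part (2)

Let $M$ be a $U$-module whose restriction lies in the ungraded component $\Theta$. Grade $M$ by its weight spaces. Let $\Gamma$ be its graded component, with tree class $\Delta$.

Take $Z$ and $\phi$ from Lemma 2, and define
$$d(X)=\dim\operatorname{Ext}^1(Z,X)\qquad(X\in\Gamma).$$
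Subadditive functions of this kind are usually built from periodic modules, following Okuyama [O]. Ours behaves differently. We have $d(M)>0$, while Lemma 2 gives
$$d(\tau^jX)=\dim\underline{\operatorname{Hom}}(\Omega^{1-2j}Z,X)=0\qquad\text{for }|j|\gg0,\tag{3}$$
because the two modules then have no weight in common.

For a graded module $X$, define its twist $X^i$ by letting $a\in A$ act as $T_i^{-1}(a)$ and placing $X_\mu$ in degree $s_i\mu$. Twisting is an autoequivalence of the graded category, and $M^i\cong M$ by (Q2). So the twists generate a group $H$ of automorphisms of $\Gamma$ that fixes $M$. Clearly
$$\operatorname{wt}(X^i)=s_i\operatorname{wt}(X).\tag{4}$$

**Step 1: $\Gamma$ and $\Theta$ are non-periodic.** The group $H$ fixes every $\tau^nM$, so $\operatorname{wt}(\tau^nM)=0$ by (4). If $M$ were periodic, some $\tau^nM$ with $n>0$ would be a shift of $M$, by (A1). Comparing weight sums shows that the shift is zero. Then $d(\tau^{nj}M)=d(M)>0$ for all $j$, contradicting (3).

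By Proposition 1(a), $\Delta$ is Euclidean or infinite Dynkin.

**Step 2: $\Delta$ is not Euclidean.** Otherwise apply (2) with $f=d$, $\Delta'=\Delta$ and $\rho=2$. The sequence $(\sigma_n)$ is nonnegative and convex, and it has finite support by (3). It is therefore zero, contradicting $d(M)>0$.

**Step 3: $\Delta$ is neither $\mathbb A_\infty^\infty$ nor $\mathbb D_\infty$.** Suppose that it is one of these.

*All modules in $\Gamma$ have weight sum zero.* The group $H$ acts on the tree $\Delta$ of sectional paths starting at $M$, and it fixes the trivial path. For either tree, a vertex stabilizer in $\operatorname{Aut}\Delta$ has order at most $2$. By (A2), every $H$-orbit in $\Gamma$ thus has at most two elements.

By (4), the $W$-orbit of $\operatorname{wt}(X)$ has at most two elements for each $X\in\Gamma$. The sum of this orbit is $W$-invariant, hence zero. So a nonzero $\operatorname{wt}(X)$ would span a $W$-stable line. But $W$ acts irreducibly on $\Lambda\otimes\mathbb R$, which has dimension at least $2$ because $\mathfrak g\ne\mathfrak{sl}_2$. Hence $\operatorname{wt}(X)=0$.

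*Two adjacent $\tau$-orbits have the same total value of $d$.* By (3), the sum
$$\delta(X)=\sum_{j\in\mathbb Z}d(\tau^jX)$$
is finite. It defines a function on $\Delta$, and summing (1) gives
$$2\delta(x)\ge\sum_y m_{xy}\delta(y).$$
If $\delta$ vanishes at a vertex, it vanishes at its neighbours. Since $\delta(M)>0$, it is positive everywhere.

On $\mathbb A_\infty^\infty$, the function $\delta$ is positive and concave, hence constant. On $\mathbb D_\infty$, let $x_1,x_2,\dots$ be the ray starting at the branch vertex. Each of the two leaves has value at least $\delta(x_1)/2$, so the inequality at $x_1$ gives $\delta(x_2)\le\delta(x_1)$. A positive concave function on a ray is nondecreasing, so $\delta(x_1)=\delta(x_2)$.

In either case, $\delta$ is a positive constant on some zigzag
$$\cdots\to\tau X_0\to\tau Y_0\to X_0\to Y_0\to\tau^{-1}X_0\to\cdots.\tag{5}$$

*The function $d$ is constant on this zigzag.* Let $X,Y$ be any two neighbours in (5). Modules joined by an irreducible map have different dimensions. After interchanging $X$ and $Y$ if necessary, we have $\dim\tau^nX<\dim\tau^nY$ for infinitely many $n>0$.

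Given $j\in\mathbb Z$, choose such an $n$ so large that $\phi$ is positive on the weights of $V=\Omega^{2(n-j)}Z$ and of $\Omega^3V$. Lemma 3 gives
$$d(\tau^jX)=\dim\operatorname{Ext}^1(V,\tau^nX)\le\dim\operatorname{Ext}^1(V,\tau^nY)=d(\tau^jY).$$
The sums over $j$ of the two sides are $\delta(X)$ and $\delta(Y)$, which agree. So every one of these inequalities is an equality. In particular, $d(X)=d(Y)$.

Thus $d$ is constant on (5). By (3) the constant is zero, contradicting $\delta>0$.

**Step 4: forgetting the grading.** We have shown that $\Delta=\mathbb A_\infty$. So the middle terms of the almost split sequences in $\Gamma$ have at most two non-projective indecomposable summands, counted with multiplicity, and some have exactly one. By (A1), the same holds in $\Theta$. Among the trees allowed by Proposition 1(a), only $\mathbb A_\infty$ has this property. Proposition 1(b) now gives $\Theta\cong\mathbb Z[\mathbb A_\infty]$. ∎

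### Part (1)

Here we work with ungraded modules. Let $\Theta$ be a non-periodic component. If it contains no $\Omega L$ with $L$ simple, apply Proposition 1(c).

Otherwise, the automorphism $\Omega^{-1}$ of the stable Auslander–Reiten quiver maps $\Theta$ onto the component of a simple module. That component is $\mathbb Z[\mathbb A_\infty]$ by (Q3) and part (2). ∎

## Appendix. Three routine verifications

These arguments are standard. We include them to show that they impose no further conditions on $\ell$ or $p$.

**Stability of $A$ under $T_i$.** By the quantum Lucas theorem, $A$ contains $E_j^{(m)}$ and $F_j^{(m)}$ for all $m<p^r\ell$. Let $E_j^{(n)}$ or $F_j^{(n)}$ be one of the generators of $A$. The formulas of [L, §37.1] express its image under $T_i$ in terms of $K_i^{\pm1}$ and divided powers of simple root vectors. The exponents are at most $\max(1,-c_{ij})\,n$, where $c_{ij}$ is the Cartan integer. Our conventions make this less than $p^r\ell$.

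**(Q4).** We use the De Concini–Kac filtration [DK, Proposition 1.7]. In its associated graded algebra, the root vectors commute up to powers of the quantum parameter. The filtration is defined on PBW monomials, so it passes to the Lusztig form and to $A$.

This gives $\operatorname{gr}A=A^0\otimes R$, where the subalgebra $R$ is generated by the symbols of $E_\gamma,F_\gamma,E_\gamma^{(p^j\ell)},F_\gamma^{(p^j\ell)}$ for positive roots $\gamma$ and $0\le j<r$. It has the form
$$R=k\langle z_1,\dots,z_m\rangle/(z_az_b-q_{ab}z_bz_a,\ z_a^{n_a}),\qquad q_{ab}\in k^\times,\quad n_a\in\{\ell,p\}.$$
The twisted tensor product of the periodic resolutions over the algebras $k[z_a]/(z_a^{n_a})$ gives $\dim\operatorname{Ext}^n_R(k,k)=\binom{n+m-1}{m-1}$; see [BO, §5]. Here $\operatorname{Ext}$ is ungraded.

Every simple $\operatorname{gr}A$-module is a summand of the semisimple module $\operatorname{gr}A\otimes_Rk=A^0$. By Shapiro's lemma and induction on length, $\operatorname{Ext}^n$ between any two $\operatorname{gr}A$-modules has polynomial growth. Filtering the bar complex gives
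$$\dim\operatorname{Ext}^n_A(X,Y)\le\dim\operatorname{Ext}^n_{\operatorname{gr}A}(\operatorname{gr}X,\operatorname{gr}Y).$$
Taking one argument simple bounds the terms of minimal projective and injective resolutions.

**(Q5).** Let $\chi:A\to k$ be an algebra homomorphism. It kills the generators of nonzero degree, since they are nilpotent. The relation for $[E_i,F_i]$ gives $\chi(K_i)^2=1$. Also $\chi(K_i)^\ell=1$, so $\chi(K_i)=1$. Thus the counit is the only character, and $A$ is unimodular.

The square of the antipode is conjugation by a monomial in the $K_i$. By [OS], $a\mapsto\lambda(Ka)$ is a symmetrizing form, for a nonzero integral $\lambda\in A^*$ and a suitable such monomial $K$.

By uniqueness of integrals, both $\lambda$ and a nonzero integral $t\in A$ are homogeneous. Each $T_i$ preserves the counit, hence the line $kt$. So the degree of $t$ is $W$-invariant, and therefore $0$. Since $\lambda(t)\ne0$, the form has degree $0$.
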